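\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NA}{\nabla_{A}}
\newcommand{\HA}{H^{1}_{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Radiation estimates for large critical fields]{The uniform radiation estimate for the electromagnetic Helmholtz equation: large critical fields and optimal thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barcel\'o, Vega and Zubeldia proved a uniform radiation estimate for magnetic Schr\"odinger operators under a smallness condition $A_V+2A_B<1$ on two form bounds. We show that in dimension two no smallness is needed. In dimension $d\ge3$ we show that the condition is needed only modulo an arbitrarily large weight in the Morrey--Campanato class $\mathcal L^{2,p}$, $p>(d-1)/2$. Both thresholds are optimal: the estimate can fail when $A_V+2A_B=1$, and also when $p=(d-1)/2$.
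\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the operator
\[
H_A=\NA^2+V,\qquad \NA=\nabla+iA,
\]
in $\R^d$, $d\ge2$, with real potentials $A$ and $V$, and with the Helmholtz equation
\begin{equation}\label{eq}
H_Au+\lambda u\pm i\eps u=f,\qquad \lambda\in\R,\quad \eps>0 .
\end{equation}
We write $r=|x|$ and $\omega=x/r$. The magnetic field is $B_{kj}=\partial_jA_k-\partial_kA_j$, and its tangential part is $(B_\tau)_j=\sum_k\omega_kB_{kj}$. Our aim is to determine how large $B_\tau$ and $\partial_r(rV)$ can be if the Sommerfeld radiation condition is to hold uniformly in $\lambda$ and $\eps$.

We use the following framework. Let $\Gamma=\R^d\setminus\{0\}$. If $d\ge3$ we also allow $\Gamma$ to be any open subcone of full measure, in order to include Aharonov--Bohm potentials. We suppose that $A,B_\tau\in L^2_{loc}(\Gamma)$ and $V,\partial_r(rV)\in L^1_{loc}(\Gamma)$. The $L^2$ norm is $\|\cdot\|$, and $\HA$ is the completion of $C_c^\infty(\Gamma)$ for the norm $\|u\|_A^2=\|\NA u\|^2+\|u\|^2$. This is the usual magnetic Sobolev space when $A\in L^2_{loc}(\R^d)$ and $\Gamma=\R^d\setminus\{0\}$. In order that $H_A$ have form domain $\HA$, we suppose that $\int|V||u|^2\le C\|u\|_A^2$; this constant never enters our estimates. Finally we need the Hardy inequality
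\begin{equation}\label{hardy}
\|u/r\|^2\le C_H\|\NA u\|^2 .
\end{equation}
For $d\ge3$ it follows from the diamagnetic inequality $|\nabla|u||\le|\NA u|$. For $d=2$ it is an assumption on the magnetic flux (see \cite{LW}), on which the proof in \cite{BVZ} also rests.

The main hypotheses are that, for some $W\ge0$ and all $u\in C_c^\infty(\Gamma)$,
\begin{equation}\tag{H1}
\int V|u|^2\le\nu\int|\NA u|^2,\qquad 0<\nu<1,
\end{equation}
\begin{equation}\tag{H2}
\begin{split}
\int(\partial_r(rV))_-|u|^2&\le A_V\int|\NA u|^2+\int W|u|^2,\\
\int|x|^2|B_\tau|^2|u|^2&\le A_B^2\int|\NA u|^2+\int W|u|^2 .
\end{split}
\end{equation}
The size of $W$ is measured by the scale invariant Morrey--Campanato norm
\[
\|W\|_{\mathcal L^{2,p}}=\sup_{y\in\R^d,\ \rho>0}\Big(\rho^{2p-d}\int_{B(y,\rho)}|W|^p\Big)^{1/p},\qquad 1\le p\le d/2 .
\]

\begin{thm}\label{main}
Assume {\rm(H1)} and {\rm(H2)}, together with one of the following:
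\begin{itemize}
\item[(a)] $d\ge3$, $A_V+2A_B<1$, and $W\in\mathcal L^{2,p}$ for some $\frac{d-1}2<p\le\frac d2$;
\item[(b)] $d=2$, \eqref{hardy} holds, $W=0$, and $A_V,A_B$ are any finite constants.
\end{itemize}
If $|x|f\in L^2$, the solution $u\in\HA$ of \eqref{eq} satisfies
\begin{align}
\int|\NA(e^{\mp i\lambda^{1/2}|x|}u)|^2&\le C\int|x|^2|f|^2&&\text{for }0<\eps<\lambda,\label{rad}\\
\int|\NA u|^2&\le C\int|x|^2|f|^2&&\text{for }\lambda\le\eps.\label{ell}
\end{align}
The constant depends only on $d,\nu,A_V,A_B$, and on $p$ and $\|W\|_{\mathcal L^{2,p}}$ in case {\rm(a)} or $C_H$ in case {\rm(b)}.
\end{thm}

By \eqref{hardy} we obtain, for all $\lambda$ and $\eps$, the uniform resolvent estimate
\begin{equation}\label{KY}
\int\frac{|u|^2}{|x|^2}\le C\int|x|^2|f|^2 .
\end{equation}

\begin{exa}
Let $d\ge3$ and $V=0$. Since $L^{d/2,\infty}\subset\mathcal L^{2,p}$ for $p<d/2$, the theorem applies to every field with $|x|B_\tau\in L^{d,\infty}$. For instance, we can have
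\[
|B_\tau|\le \frac{c}{|x|}\sum_{j=1}^n\frac1{|x-x_j|}
\]
with arbitrary $c$ and $x_j$. The other components of $B$ are unrestricted.
\end{exa}

\begin{exa}\label{exBM}
Let $d\ge3$, $A=0$, and let $|x|^2V^2$ and $x\cdot\nabla V$ belong to $\mathcal L^{2,p}$ with $\frac{d-1}2<p<\frac d2$. Then $\partial_r(rV)\in\mathcal L^{2,p}$, because $2|V|\le r^2V^2+r^{-2}$. Hence (H1) alone gives \eqref{rad}--\eqref{KY}.
\end{exa}

The main theorem of Barcel\'o, Vega and Zubeldia \cite[Theorem 1.6]{BVZ} is the case $W=0$, with $A_V+2A_B<1$ required in every dimension. It extended the work of Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST} on electric potentials. Bouclet and Mizutani \cite{BM} proved \eqref{KY} for the class of Example \ref{exBM} under the additional repulsivity assumption $-\Delta+\partial_r(rV)\ge\delta(-\Delta)$, which we now see can be dropped. They also have a variant which assumes a positive virial and a bound on a second radial derivative. In the plane, Fanelli, Krej\v ci\v r\'\i k and Vega \cite{FKV} excluded eigenvalues under smallness conditions like those of \cite{BVZ}, and Fanelli, Zhang and Zheng \cite{FZZ} proved uniform resolvent estimates for homogeneous potentials. Large potentials that fall just short of being critical, and have no zero resonance, were treated by Erdo\u gan, Goldberg and Schlag \cite{EGS} and by D'Ancona \cite{D}; see also Mizutani \cite{M} for $V\in L^{d/2}$. These last results use compactness of the perturbation, which is not available under (H2).

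Our second result says that neither inequality in (a) can be relaxed, even to an equality.

\begin{thm}\label{sharp}
Let $d\ge3$. In each of the following cases there is a pair $(A,V)$ with $-|x|^{-1}\le V\le0$ which satisfies {\rm(H1)} and {\rm(H2)}, and for which \eqref{rad} fails for every $C$.
\begin{itemize}
\item[(i)] $W=0$, and $A_V,A_B\ge0$ are any given numbers with $A_V+2A_B\ge1$. If $A_B>0$ one can take $A\in L^2_{loc}(\R^d)$.
\item[(ii)] $A=0$, $A_V=A_B=0$ and $W\in\mathcal L^{2,(d-1)/2}$. In this case \eqref{KY} fails too.
\end{itemize}
\end{thm}

For $d\ge4$ the weight in (ii) is form bounded by $-\Delta$. We do not know whether, for $d=3$, Theorem \ref{main} holds for every form bounded $W$.

The multiplier identity of \cite{BVZ} leaves us with the error $\int W|u|^2$, which is in general much larger than the left-hand side of \eqref{rad} for an arbitrary function $u$. The main new step, Proposition \ref{far}, is that this error is negligible for \emph{solutions} supported many wavelengths away from the origin. The reason is that when $p>(d-1)/2$ the weight can concentrate only on sets of dimension less than one, whereas solutions spread in the radial direction. The rest of the space is handled by an exponential weight. Weighted virial identities go back to \cite{FHHH}, and Carleman weights give effective resolvent bounds in \cite{RT}. The use of dilations in the gauge $x\cdot A=0$, at the level of quadratic forms, is as in \cite{AHK}.

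Section \ref{skey} contains the multiplier inequalities, and Section \ref{sfar} the estimate far from the origin. The two theorems are proved in Sections \ref{smain} and \ref{ssharp}. Section \ref{sapp} gives the limiting absorption principle.

\section{The key inequality}\label{skey}

In Sections \ref{skey}--\ref{smain} we assume the hypotheses of Theorem \ref{main}, which are invariant under scaling. Unless otherwise stated, constants depend only on the parameters listed there. We put
\[
P=-H_A,\qquad Y=\partial_r(rV),\qquad T[u]=\|\NA u\|^2,\qquad D=\partial_r+\frac{d-1}{2r}.
\]
The operator $D$ is skew-symmetric, and it acts as $\partial_r$ on $r^{(d-1)/2}u$. The sesquilinear form of $P$ is $P[u,\phi]$, and $P[u]=P[u,u]\ge(1-\nu)T[u]$. For real $\theta$ we have the localization formula
\begin{equation}\label{IMS}
\Re P[u,\theta^2u]=P[\theta u]-\|u\nabla\theta\|^2 .
\end{equation}
We recall the Fefferman--Phong inequality \cite{Fe,CF}: if $d\ge3$ and $1<p\le d/2$, then
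\begin{equation}\label{FP}
\int W|h|^2\le C_{d,p}\|W\|_{\mathcal L^{2,p}}\|\nabla h\|^2 .
\end{equation}
Thus $Y_-$ and $r^2|B_\tau|^2$ are bounded, as forms, by a multiple of $T$.

\subsection{Dilations}
We may assume that $x\cdot A=0$. Indeed, fix $\theta\in C_c^\infty(1,2)$ with integral one, and let $\chi$ solve $\partial_r\chi=\omega\cdot A$ with $\int\theta(r)\chi(r\omega)\,dr=0$. The distribution $\tilde A=A-\nabla\chi$ is tangential, and $\partial_r(r\tilde A)=-rB_\tau$. The $\theta$-average of $r\tilde A$ along rays is that of the tangential part of $rA$. Hence $\tilde A\in L^2_{loc}(\Gamma)$, and $\chi\in H^1_{loc}(\Gamma)$ defines a change of gauge.

Put $\beta=\partial_r(rA)=-rB_\tau$, so that $\|\beta u\|\le b_0\|\NA u\|$ for some $b_0$. Let
\[
A_s(x)=e^sA(e^sx),\qquad \beta_s(x)=e^s\beta(e^sx),\qquad U_su(x)=e^{s(d-1)/2}u(e^sx).
\]
Then $\partial_sA_s=\beta_s$, and $\|\beta_su\|\le b_0\|\nabla_{A_s}u\|$ by scaling. Gronwall's lemma gives
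\begin{equation}\label{gron}
\|\nabla_{A_s}u\|\le e^{b_0|s|}\|\NA u\|,\qquad \|\beta_su\|\le b_0e^{b_0|s|}\|\NA u\| .
\end{equation}
Since $\NA U_s=e^sU_s\nabla_{A_{-s}}$, the operators $U_s$ form a strongly continuous group on $\HA$, and by duality on $(\HA)^*$. The generator is $rD$.

\subsection{The weight}
We first bring case (b) into the same form as case (a).

\begin{lem}\label{plane}
In case {\rm(b)} we have $\int(Y_-+|\beta|^2)h^2\le C(\|\nabla h\|^2+\|h/r\|^2)$ for all real $h\in C_c^\infty(\R^2\setminus\{0\})$.
\end{lem}

\begin{proof}
Fix $\kappa\in(0,1)$ with $\kappa b_0e^{b_0\kappa}\le\frac12$. By scaling and a partition of unity in $\log r$, we may suppose that $h$ is supported in $1<r<1+\kappa$. In polar coordinates $A=r^{-1}\alpha(r,\vartheta)e_\vartheta$. Choose $\alpha_0\in[0,1)$ so that
\[
g(\vartheta)=\exp\Big(i\alpha_0\vartheta-i\int_0^\vartheta\alpha(1,t)\,dt\Big)
\]
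is $2\pi$-periodic. The function $gh$ is bounded, compactly supported and in $H^1$, so it lies in $\HA$. On its support $r^{-1}|\alpha(r,\vartheta)-\alpha(1,\vartheta)|\le\int_{-\kappa}^0|\beta_s|\,ds$. Therefore \eqref{gron} gives
\[
\|\NA(gh)\|\le\|\nabla h\|+\|h/r\|+\tfrac12\|\NA(gh)\| .
\]
Now apply (H2) to $gh$.
\end{proof}

If $d=2$ we redefine $W=Y_-+|\beta|^2$, $A_V=A_B=0$ and $p=1$. We will use no property of this $W$ other than (H2) and the bound of Lemma \ref{plane}. In all dimensions we now have $A_V+2A_B<1$, $\sigma:=2p-d+1\in(0,1]$, and
\begin{equation}\label{Wb}
\int W|u|^2\le CT[u],\qquad \int_{B(y,\rho)}W^p\le C\rho^{1-\sigma}\quad(\rho\le|y|/2).
\end{equation}
For $d=2$ the second bound comes from a test function equal to one on $B(y,|y|/2)$.

\begin{lem}\label{aniso}
For every $\delta>0$ there is $K_\delta\ge1$ such that, for real $h$,
\[
\int Wh^2\le\delta\|\nabla h\|^2+K_\delta\big(\|\partial_rh\|^2+\|h/r\|^2\big).
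\]
\end{lem}

\begin{proof}
Take a partition $\sum\chi_j^2=1$ with $\sum|\nabla\chi_j|^2\le Cr^{-2}$, in which each $\chi_j$ is supported in a dilate of one of finitely many polar coordinate patches. In a patch use $x_1=r$ and coordinates $x'$ on the sphere. The restriction of $W$ to the patch becomes a weight on $\R^d$, still called $W$. It satisfies $\|W\|_{\mathcal L^{2,p}}\le C$ if $d\ge3$, and $W\le C(1-\Delta)$ as forms if $d=2$. It is enough to show that for $N\ge1$
\begin{equation}\label{flat}
\int Wh^2\le CN^{-\sigma/p}\int\big(N^2|\partial_1h|^2+|\nabla'h|^2+N^2h^2\big).
\end{equation}

If $d\ge3$, let $W_N(x)=W(Nx_1,x')$. The integral of $W_N^p$ over a ball of radius $\rho$ is at most $CN^{-1}(N\rho)^{1-\sigma}$. So $\|W_N\|_{\mathcal L^{2,p}}\le CN^{-\sigma/p}$, and \eqref{FP} applied to $h(Nx_1,x')$ gives \eqref{flat}.

If $d=2$, let $G$ be the kernel of $(1-\Delta)^{-1}$, which is positive and radially decreasing. The kernel of $G_N=(N^2-N^2\partial_1^2-\partial_2^2)^{-1}$ is $N^{-1}G(x_1,Nx_2)\le N^{-1}G(x)$. Hence $W^{1/2}G_NW^{1/2}$ has norm at most $C/N$ on $L^2$, and this is \eqref{flat}.
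\end{proof}

\subsection{Multipliers}
We may assume that $\int|Y||u|^2$ is bounded on $\HA$, provided that the bound is never used quantitatively. To see this, let $\theta_\kappa\ge0$ be a mollifier supported in $[-\kappa,\kappa]$, and put $V_\kappa=\int\theta_\kappa(s)e^{2s}V(e^s\cdot)\,ds$. Define $Y_\kappa$ and $W_\kappa$ in the same way. Then
\[
\partial_r(rV_\kappa)=Y_\kappa=-\int(\theta_\kappa'+\theta_\kappa)(s)\,e^{2s}V(e^s\cdot)\,ds
\]
has the required property. By \eqref{gron}, $V_\kappa$ satisfies (H1) and (H2) with $\nu$ and $A_V$ multiplied by $e^{2b_0\kappa}$, and with $W+W_\kappa$ in place of $W$. The weight $W_\kappa$ obeys the same Morrey--Campanato bound as $W$, or the same bound of Lemma \ref{plane}. Finally $V_\kappa u\to Vu$ in $(\HA)^*$ for each $u\in\HA$, by the strong continuity of $U_s$. So for fixed $\lambda,\eps,f$ the solutions of \eqref{eq} converge in $\HA$ as $\kappa\to0$.

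For test functions,
\[
P[U_su,U_s\phi]=e^s\la\nabla_{A_{-s}}u,\nabla_{A_{-s}}\phi\ra-\int e^{-s}V(e^{-s}x)u\bar\phi .
\]
The derivative at $s=0$ is
\[
S[u,\phi]=\la\NA u,\NA\phi\ra-\la i\beta u,\NA\phi\ra-\la\NA u,i\beta\phi\ra+\int Yu\bar\phi .
\]
By the group law and density,
\begin{equation}\label{group}
P[U_su,U_s\phi]-P[u,\phi]=\int_0^sS[U_tu,U_t\phi]\,dt\qquad(u,\phi\in\HA).
\end{equation}
If $rDu$ and $rD\phi$ also belong to $\HA$, it follows that
\begin{equation}\label{vir}
P[rDu,\phi]+P[u,rD\phi]=S[u,\phi].
\end{equation}

Let $\X$ be the set of $u$ in the operator domain of $P$ such that $ru,rPu\in L^2$. It is stable under multiplication by smooth functions that are bounded together with their derivatives.

\begin{lem}\label{reg}
If $u\in\X$, then $ru$ and $rDu$ belong to $\HA$. If $(1+r)f\in L^2$, then $(P+1)^{-1}f$ and $(P-1-i\eps)^{-1}f$ belong to $\X$.
\end{lem}

\begin{proof}
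Let $\theta=\min(r,n)$. Formula \eqref{IMS} bounds $\theta u$ in $\HA$ uniformly in $n$, so $ru\in\HA$. Next, by \eqref{group},
\[
(P+1)[U_su-u,\phi]=\la(P+1)u,U_{-s}\phi-\phi\ra+O(s)\|\phi\|_A .
\]
Since $\|r^{-1}(U_{-s}\phi-\phi)\|\le C|s|\|D\phi\|\le C|s|\|\phi\|_A$, we get $\|U_su-u\|_A=O(s)$. Hence $rDu\in\HA$.

For the last assertion, test the equations with $\theta^2u$. The real part of the first gives $\|\theta u\|^2\le\|rf\|\|\theta u\|+\|u\|^2$. The imaginary part of the second gives $\eps\|\theta u\|\le\|rf\|+2\|\NA u\|$.
\end{proof}

From now on we consider
\begin{equation}\label{eq1}
u\in\X,\qquad (P-1-i\eps)u=f,\qquad 0<\eps\le1,\qquad v=e^{-ir}u .
\end{equation}
In terms of $v$ the equation reads
\begin{equation}\label{eqv}
P[v,\phi]=\la i(2Dv+\eps v)+e^{-ir}f,\phi\ra\qquad(\phi\in\HA).
\end{equation}
Testing \eqref{eq1} with $\theta u$, where $\theta$ is real, bounded and Lipschitz, gives the conservation law
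\begin{equation}\label{cons}
\int\nabla\theta\cdot\Im(\bar u\NA u)=\int\theta\,\big(\eps|u|^2+\Im(f\bar u)\big),\qquad
\Im(\bar u\NA u)=\omega|u|^2+\Im(\bar v\NA v).
\end{equation}
In particular $\eps\|u\|^2\le\int|f||u|$. The next inequality is obtained with the multiplier of \cite{BVZ}.

\begin{pro}\label{key}
There are $c_0,C_0>0$ such that \eqref{eq1} implies
\[
c_0T[v]+\int Y_+|u|^2\le C_0\int W|u|^2+C_0\eps\|u\|^2+\Re\la rf,2Du-2iu+\eps u\ra .
\]
Moreover $\|Du-iu\|^2=\|Dv\|^2\le CT[v]$.
\end{pro}

\begin{proof}
Take $\phi=r(2Dv+\eps v)$ in \eqref{eqv}, as Lemma \ref{reg} allows. By \eqref{vir} and \eqref{IMS}, the real part is
\[
S[v]+\eps P[r^{1/2}v]-\frac\eps4\int\frac{|v|^2}r=\Re\la rf,2Du-2iu+\eps u\ra .
\]
Let $3c_0=1-A_V-2A_B$. By (H2), $\|\beta v\|\le A_BT[v]^{1/2}+\|W^{1/2}v\|$, and so
\[
S[v]\ge2c_0T[v]+\int Y_+|v|^2-C\int W|v|^2 .
\]
Also $P[r^{1/2}v]\ge0$, and $\frac\eps4\|v\|\|v/r\|\le c_0T[v]+C\eps\|u\|^2$ by \eqref{hardy}.
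\end{proof}

We need a local version as well. For functions vanishing near the origin, put
\[
L[u,\phi]=P[u,\phi]-\la Du,D\phi\ra,\qquad E[u,\phi]=S[u,\phi]+P[u,\phi]-2\la Du,D\phi\ra .
\]
The field $\beta$ is tangential, and $\la\partial_ru,\partial_r\phi\ra-\la Du,D\phi\ra=c_d\la u/r,\phi/r\ra$ with $c_d=(d-1)(d-3)/4$. Hence $L$ and $E$ contain no radial derivatives, and radial factors can be moved from one argument to the other. Subtract from \eqref{vir} the identity $\la D(rDu),D\phi\ra+\la Du,D(rD\phi)\ra=\la Du,D\phi\ra$, and then replace $\phi$ by $\phi/r$. For $u,\phi\in\X$ vanishing near the origin we obtain
\begin{equation}\label{comm}
P[Du,\phi]+P[u,D\phi]=L[Du,\phi]+L[u,D\phi]=E[u,\phi/r].
\end{equation}

\begin{lem}\label{mor}
Let $\phi\in\X$ be supported in $r\ge R/2\ge1$. Let $m(r)$ be smooth and eventually constant, with $1\le m\le2$ and $0\le m'\le1$. Then
\[
2\int m'|D\phi|^2+\int\frac{Y_+}r|\phi|^2\le\frac12\int m'''|\phi|^2+C\|(P-1)\phi\|\|\phi\|_A+\frac CR\|\phi\|_A^2 .
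\]
\end{lem}

\begin{proof}
Use \eqref{comm} for the pair $\phi,m\phi$, and integrate by parts in $r$:
\[
\Re\la(P-1)\phi,2mD\phi+m'\phi\ra=2\int m'|D\phi|^2-\frac12\int m'''|\phi|^2+E[\psi],
\]
where $\psi=(m/r)^{1/2}\phi$. Since $P\ge0$, we have $E[\psi]\ge\int Y_+|\psi|^2-CT[\psi]$. Finally $T[\psi]\le CR^{-1}\|\phi\|_A^2$.
\end{proof}

\section{Solutions supported far from the origin}\label{sfar}

\begin{pro}\label{far}
For every $\delta>0$ there is $R_\delta$ with the following property. If \eqref{eq1} holds and $u$ is supported in $r\ge R_\delta$, then
\[
\int W|u|^2\le\delta\big(T[v]+\|rf\|^2\big).
\]
\end{pro}

Throughout this section $u$ is supported in $r\ge R$, with $R$ large, and $T[v]+\|rf\|^2=1$. We put $h=|u|$, so that $\|\nabla h\|\le1$. The symbol $o(1)$ denotes a quantity that tends to zero as $R\to\infty$ when the auxiliary parameters are fixed, uniformly in $u$, $\eps$ and the potentials. We have to show that $\int Wh^2=o(1)$.

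Taking $\theta=1/\max(r,1)$ in \eqref{cons} gives $\|u/r\|^2\le\|u/r\|(\|r^{-1}\partial_rv\|+\|f\|)$. Together with Proposition \ref{key} and \eqref{Wb}, this yields
\begin{equation}\label{basic}
\|f\|\le\frac1R,\qquad \|u/r\|\le\frac2R,\qquad \eps\|u\|^2\le\frac2R,\qquad \int Y_+|u|^2\le C .
\end{equation}

\subsection{The radial derivative does not concentrate}
We have no uniform bound for $\|u\|$. However, $z=Du-iu=e^{ir}Dv$ is bounded in $L^2$, and it almost solves the homogeneous equation.

\begin{lem}\label{quasi}
There is $z_1\in\X$, supported in $r\ge R/2$, such that
\[
\|z-z_1\|+\|(P-1)z_1\|\le CR^{-1/2},\qquad \|z_1\|_A\le C .
\]
\end{lem}

\begin{proof}
Let $\phi\in\X$ be supported in $r\ge R/2$, and put $\psi=e^{-ir}\phi/r$. By \eqref{comm},
\[
\la z,(P-1+i\eps)\phi\ra=E[v,\psi]-\la f,D\phi\ra-i\la f,\phi\ra .
\]
We have $\|\psi\|_A\le CR^{-1}\|\phi\|_A\le CR^{-1}\|(P+1)\phi\|$. The term $P[v,\psi]$ in $E[v,\psi]$ is at most $C\|\psi\|$ in modulus, by \eqref{eqv}. The remaining terms of $E[v,\psi]$ are $O(\|\psi\|_A)$, except for the one containing $Y_+$. For that term, \eqref{basic} and Lemma \ref{mor} with $m=1$ give
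\[
\Big|\int Y_+v\bar\psi\Big|^2\le\frac CR\int\frac{Y_+}r|\phi|^2\le\frac CR\|(P+1)\phi\|^2 .
\]
Hence $|\la z,(P-1+i\eps)\phi\ra|\le CR^{-1/2}\|(P+1)\phi\|$.

This bound extends to all $\phi\in\X$: multiply $\phi$ by a cutoff $\chi_R$ at scale $R$ which vanishes for $r\le R/2$ and equals one for $r\ge3R/4$. Since $(P+1)\X$ is dense in $L^2$, the spectral theorem gives
\[
\|(P-1)(P+1)^{-1}z\|\le\|(P-1-i\eps)(P+1)^{-1}z\|\le CR^{-1/2}.
\]
The function $z_0=2(P+1)^{-1}z$ belongs to $\X$ by Lemma \ref{reg}. It satisfies $z-z_0=(P-1)(P+1)^{-1}z$ and $(P-1)z_0=2(z-z_0)$. We take $z_1=\chi_Rz_0$.
\end{proof}

Let $\Lambda\ge1$. We call a measurable set \emph{$\Lambda$-sparse} if its intersection with any ball of radius $\rho\in[1,\sqrt R]$ can be covered by at most $\Lambda\rho^{1-\sigma}$ unit balls. For $\ell\ge1$, the $\ell$-neighbourhood of such a set is $C\ell^{2d}\Lambda$-sparse.

\begin{lem}\label{sparse}
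For fixed $\Lambda$ we have $\int_\Omega|\partial_rv|^2=o(1)$, uniformly over $\Lambda$-sparse sets $\Omega$.
\end{lem}

\begin{proof}
We first prove that
\begin{equation}\label{Dz}
\int_\Omega|Dz_1|^2=o(1).
\end{equation}
Fix $\ell>2$ and $N\ge1$. Take a partition $\sum\chi_j^2=1$ subordinate to balls $B_j$ of radius $N$ with bounded overlap, such that $|\nabla^k\chi_j|\le C_kN^{-k}$. The functions $\phi_j=\chi_jz_1$ satisfy
\[
\sum_j\|\phi_j\|_A^2\le C,\qquad \sum_j\|(P-1)\phi_j\|^2\le C(N^{-2}+R^{-1}).
\]
For a given $j$, let $\{r_k\}$ be a maximal $\ell$-separated subset of $\{|x|:x\in\Omega\cap B_j\}$. It has at most $n=\Lambda N^{1-\sigma}$ elements. Fix $\mu\in C_c^\infty(-2,2)$ with $0\le\mu\le1$ and $\mu=1$ on $[-1,1]$, and define $m$ by
\[
m(0)=1,\qquad m'(r)=\frac1{5n\ell}\sum_k\mu\Big(\frac{r-r_k}\ell\Big).
\]
Then $1\le m\le2$, $|m'''|\le C/(n\ell^3)$, and $m'\ge1/(5n\ell)$ on $\Omega\cap B_j$. Apply Lemma \ref{mor} to $\phi_j$, multiply by $n\ell$, and sum in $j$. Since $\sum|D\phi_j|^2\ge|Dz_1|^2$, we find
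\[
\int_\Omega|Dz_1|^2\le C\ell^{-2}+C\Lambda\ell N^{1-\sigma}\big(N^{-1}+R^{-1/2}\big).
\]
As $\sigma>0$, we obtain \eqref{Dz} by choosing $\ell$, then $N$, then $R$ large.

Now divide each ray into intervals $I$ of length $\ell$. Each of them meets $\Omega$ in a set of length at most $2\Lambda\ell^{1-\sigma}$. Moreover $w=r^{(d-1)/2}z_1$ satisfies $\sup_I|w|^2\le2\ell^{-1}\int_I|w|^2+2\ell\int_I|\partial_rw|^2$. If $\Omega'$ is the $\ell$-neighbourhood of $\Omega$, it follows that
\[
\int_\Omega|z_1|^2\le4\Lambda\ell^{-\sigma}\|z_1\|^2+2\ell^2\int_{\Omega'}|Dz_1|^2\le C\Lambda\ell^{-\sigma}+o(1),
\]
by \eqref{Dz} applied to $\Omega'$. Since $\ell$ is arbitrary, the left-hand side is $o(1)$. Lemma \ref{quasi} and \eqref{basic} complete the proof.
\end{proof}

\subsection{Scales larger than the wavelength}
Let $W_1(x)=\int_{B(x,3)}W$.

\begin{lem}\label{large}
We have $\int W_1h^2=o(1)$.
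\end{lem}

\begin{proof}
Suppose that $g$ is real and supported in $r\ge R/2$, with $\|\nabla g\|\le3$ and $\|g/r\|=o(1)$. A translation by $|y|<3$ changes the radial direction on the support by $O(1/R)$. Applying Lemma \ref{aniso} to these translates of $g$ and integrating in $y$, we get
\begin{equation}\label{an1}
\int W_1g^2\le C\delta+CK_\delta\|\partial_rg\|^2+o(1).
\end{equation}

Fix a real $\zeta\in C_c^\infty(B(0,1))$ with $\|\zeta\|=1$. For $\ell\ge1$ put $\rho_\ell=\ell^{-d}\zeta(\cdot/\ell)^2$ and $h_\ell=(\rho_\ell*h^2)^{1/2}$. The inequalities of Cauchy--Schwarz and Minkowski give
\[
\|\nabla h_\ell\|\le1,\qquad \|h-h_\ell\|^2\le\int\rho_\ell(y)\|h-h(\cdot-y)\|^2dy\le\ell^2 .
\]
Also $\|h_\ell/r\|=o(1)$ by \eqref{basic}. Next,
\[
2h_\ell\,\partial_rh_\ell(x)=\int\nabla\rho_\ell(x-y)\cdot\omega(x)\,h(y)^2dy .
\]
Here $|\omega(x)-\omega(y)|\le2\ell/|y|$. Using \eqref{cons} with $\theta=\rho_\ell(x-\cdot)$, we obtain
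\[
2h_\ell|\partial_rh_\ell|\le|\nabla\rho_\ell|*\big(h\,(|\NA v|+2\ell h/r)\big)+\rho_\ell*\big(h\,(\eps h+|f|)\big).
\]
Since $\int|\nabla\rho_\ell|^2/\rho_\ell\le C\ell^{-2}$, the Cauchy--Schwarz inequality and \eqref{basic} show that
\begin{equation}\label{slow}
\|\partial_rh_\ell\|\le C\ell^{-1}+o(1).
\end{equation}

Let $F=\{x:|x|\ge R/2,\ W_1(x)>\ell^{-4}\}$. Every $x\in F$ satisfies $\int_{B(x,3)}W^p\ge c\ell^{-4p}$, so $F$ is $C\ell^{4p}$-sparse by \eqref{Wb}. Put
\[
\chi=\big(1-\ell^{-2}\operatorname{dist}(\cdot,F)\big)_+,\qquad g=\chi\,(h-h_\ell).
\]
Then $\|\nabla g\|\le3$. The support of $\chi$ is sparse, with a constant depending on $\ell$. By \eqref{slow} and Lemma \ref{sparse},
\[
\|\partial_rg\|\le\ell^{-1}+\|\partial_rh_\ell\|+\|\chi\,\partial_rv\|\le C\ell^{-1}+o(1).
\]
Applying \eqref{an1} to $h_\ell$ and to $g$, we conclude that
\[
\frac12\int W_1h^2\le\int W_1h_\ell^2+\int W_1g^2+\ell^{-4}\|h-h_\ell\|^2\le C\delta+CK_\delta\ell^{-2}+o(1).
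\]
It remains to choose $\delta$ small and then $\ell$ large.
\end{proof}

\subsection{Proof of Proposition \ref{far}}
The scales smaller than the wavelength are removed by a logarithmic truncation in the manner of De Giorgi and Moser. Fix $M\ge2$ and $y\in\R^d$. Let $Q=B(y,2)$, and let $t$ be the mean of $h$ on $Q$; we may suppose that $t>0$. Put
\[
\chi=\min\Big\{1,\ \frac{\log_+(h/Mt)}{\log M}\Big\}.
\]
Then $h|\nabla\chi|\le|\nabla h|/\log M$. The subset of $Q$ where $\chi\ne0$ has measure at most $|Q|/M$, and $h\le2(h-t)$ there. H\"older's inequality and the Sobolev--Poincar\'e inequality in $L^{2d/(d-1)}(Q)$ give
\[
\int_Q\chi^2h^2\le CM^{-1/d}\int_Q|\nabla h|^2 .
\]
Let $\theta=\eta\chi$, where $\eta\in C_c^\infty(Q)$ is a cutoff equal to one on $B(y,1)$. Approximating $u$ by test functions, we see that $\theta u$ and $\theta^2u$ belong to $\HA$. By \eqref{IMS} and \eqref{eq1},
\[
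(1-\nu)T[\theta u]\le\|\theta u\|^2+\|u\nabla\theta\|^2+\Re\la f,\theta^2u\ra\le\frac C{\log^2M}\int_Q|\nabla h|^2+\int_Q|f|^2 .
\]
On $B(y,1)$ we have $h\le M^2t+\theta h$. Also $t^2\int_{B(y,1)}W\le C\int_QW_1h^2$. Therefore, by \eqref{Wb},
\[
\int_{B(y,1)}Wh^2\le CM^4\int_QW_1h^2+CT[\theta u].
\]
We integrate in $y$ and use Lemma \ref{large}:
\[
\int Wh^2\le CM^4\int W_1h^2+\frac C{\log^2M}+C\|f\|^2=\frac C{\log^2M}+o(1).
\]
Since $M$ is arbitrary, the proposition is proved.\qed

\section{Proof of Theorem \ref{main}}\label{smain}

If $\lambda\le\eps$, we test \eqref{eq} with $u$ and find
\[
(1-\nu)T[u]\le\eps\|u\|^2+\int|f||u|\le2\int|f||u|\le2\|rf\|\|u/r\| .
\]
So \eqref{ell} follows from \eqref{hardy}, as in \cite{BVZ}.

We turn to \eqref{rad}. By conjugation we may take the upper sign, and by scaling $\lambda=1$. The norm of $f$ in $(\HA)^*$ is at most $C\|rf\|$, so we may also assume that $(1+r)f\in L^2$. After changing the sign of $f$ we are in the setting \eqref{eq1}. Put
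\[
J=\int|f||u|,\qquad \mathcal E=J+\|rf\|^2 .
\]
By \eqref{cons}, for every bounded function $k(r)$ with compact support,
\begin{equation}\label{flux}
\eps\|u\|^2\le J,\qquad \Big|\int k\,\Im(\bar u\,\partial_ru)\Big|\le2J\int_0^\infty|k|\,dr .
\end{equation}
Since $J\le C\|rf\|T[v]^{1/2}$, it suffices to prove that $T[v]\le C\mathcal E$.

\subsection{The exponential weight}
Fix $r_0\in(0,1)$ with $9r_0^2C_H\le(1-\nu)/2$. Fix smooth functions $\chi_0,\chi$ with values in $[0,1]$ such that $\chi_0=0$ near $0$, $\chi_0=1$ on $[r_0,\infty)$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For parameters $\tau,R\ge1$ define
\[
a(r)=\frac{\tau\,\chi_0(r)\,\chi(r/2R)}{(1+r+\tau^{-3}r^2)^{1/2}},\qquad \varphi(r)=\int_{r_0}^ra,\qquad \gamma=\big(r(a^2-a')\big)' .
\]
In what follows $C$ is independent of $\tau$ and $R$, $C_\tau$ may depend on $\tau$, and $C_*$ may depend on both. Directly from the definition,
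\begin{equation}\label{w1}
a^2+|\gamma|\le C\tau^2\ \text{ on }[0,r_0],\qquad \varphi(2r_0)\ge c\tau,\qquad ra+r^2|a'|+r^2|\gamma|\le C_\tau .
\end{equation}

We claim that, given $K,\delta>0$, for all large $\tau$ and every $R$ we have
\begin{equation}\label{w2}
4ra\ge K,\qquad \gamma\ge Kr^{-2}-\delta\qquad\text{on }[r_0,2R].
\end{equation}
Indeed, let $q=1+r+\tau^{-3}r^2$. On this interval $ra\ge\tau r/(1+r)$, $(ra^2)'=\tau^2(1-\tau^{-3}r^2)q^{-2}$ and $|(ra')'|\le Ca/r$. Thus
\[
\gamma\ge\tau^2q^{-2}-\tau^{-1}-C\tau r^{-3/2}.
\]
For $r\ge\tau^{3/4}$, both $\tau r^{-3/2}$ and $Kr^{-2}$ tend to zero uniformly as $\tau\to\infty$. For $r_0\le r\le\tau^{3/4}$ we have $\tau^2q^{-2}\ge c\tau^2r^{-2}$, whereas $\tau r^{-3/2}\le\tau^{11/8}r^{-2}$. This proves \eqref{w2}.

\subsection{The conjugated equation}
Let $\psi=e^\varphi u\in\X$ and $w=e^{-ir}\psi$. Then
\[
(P-1-i\eps)\psi=e^\varphi f+g,\qquad g=-2aD\psi+(a^2-a')\psi .
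\]
Integration by parts in $r$ gives
\begin{align*}
\Re\la rg,2D\psi\ra&=-\int4ra|D\psi|^2-\int\gamma|\psi|^2,\\
\Re\la rg,(\eps-2i)\psi\ra&=\eps\int\big((ra)'+r(a^2-a')\big)|\psi|^2+4\int rae^{2\varphi}\,\Im(\bar u\,\partial_ru).
\end{align*}
The second line is at most $C_*J$, by \eqref{flux}. Set
\[
X=\int_{r<4R}\big(|\NA\psi|^2+|\psi|^2\big),\qquad \mathcal T=T[w]+X .
\]
Since $|\NA w|^2=|\NA\psi|^2+|\psi|^2-2e^{2\varphi}\Im(\bar u\,\partial_ru)$, \eqref{flux} also shows that $X\le T[w]+C_*J$. We apply Proposition \ref{key} to $\psi$, and bound the contribution of $e^\varphi f$ by $\frac{c_0}2T[w]+C_*\mathcal E$. With $\delta=c_0/20$ the result is
\begin{equation}\label{carl}
5\delta\,\mathcal T+\int4ra|D\psi|^2+\int\gamma|\psi|^2\le C_0\int W|\psi|^2+C_*\mathcal E .
\end{equation}

\subsection{Absorption of the errors}
Write $\psi=\psi_1+\psi_2$ with $\psi_1=\chi(r/R)\psi$. Lemma \ref{aniso}, applied to $|\psi_1|$, provides a constant $K$ independent of $\tau$ and $R$ such that
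\begin{equation}\label{e1}
2C_0\int W|\psi_1|^2\le\delta X+K\int_{r<2R}\Big(|D\psi|^2+\frac{|\psi|^2}{r^2}\Big).
\end{equation}

Near the origin we use (H1). Let $\eta$ be a cutoff equal to one for $r\le2r_0$ and to zero for $r\ge3r_0$. By the choice of $r_0$ we have $\|\eta u\|^2\le\frac{1-\nu}2T[\eta u]$. Hence \eqref{IMS} and \eqref{w1} give
\[
T[\eta u]\le CJ+C\int_{2r_0<r<3r_0}|u|^2\le CJ+Ce^{-2c\tau}X .
\]
As $\varphi\le0$ on $[0,r_0]$, it follows that for large $\tau$
\begin{equation}\label{e2}
\int_{r<r_0}\Big(K|D\psi|^2+K\frac{|\psi|^2}{r^2}+|\gamma||\psi|^2\Big)\le C\tau^2T[\eta u]\le\delta X+C_\tau J .
\end{equation}
We now fix $\tau$ so that \eqref{w2} and \eqref{e2} hold for all $R$.

The function $\psi_2\in\X$ is supported in $r\ge R$. By the last bound in \eqref{w1}, and because $r|\nabla\chi(r/R)|+r|\Delta\chi(r/R)|\le C$, we have
\[
T[e^{-ir}\psi_2]+\|r(P-1-i\eps)\psi_2\|^2\le C_\tau\mathcal T+C_*\mathcal E .
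\]
Since $C_\tau$ does not depend on $R$, Proposition \ref{far} allows us to fix $R$ so large that
\begin{equation}\label{e3}
2C_0\int W|\psi_2|^2\le\delta\,\mathcal T+C_*\mathcal E .
\end{equation}
By \eqref{w1} we may also require that $|\gamma|\le\delta$ on $[2R,4R]$. Then \eqref{w2} and \eqref{e2} imply
\[
K\int_{r<2R}\Big(|D\psi|^2+\frac{|\psi|^2}{r^2}\Big)\le\int4ra|D\psi|^2+\int\gamma|\psi|^2+2\delta X+C_\tau J .
\]
Inserting this, \eqref{e1} and \eqref{e3} into \eqref{carl}, we get $5\delta\,\mathcal T\le4\delta\,\mathcal T+C_*\mathcal E$. Finally $v=e^{-\varphi}w$, where $\varphi$ is bounded and is constant for $r\ge4R$. Therefore $T[v]\le C_*\mathcal T\le C_*\mathcal E$. The choices of $\tau$ and $R$ depended only on the parameters in the statement, so the proof is complete.\qed

\section{Proof of Theorem \ref{sharp}}\label{ssharp}

In both parts we construct a sequence of potentials supported in disjoint cones, together with test functions supported in the same cones, for which the constant in \eqref{rad} tends to infinity. The example is the sum of these potentials. Each term may be rescaled separately, since (H2) and \eqref{rad} are scale invariant. Hypothesis (H1) holds because $V\le0$.

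\subsection{The condition $A_V+2A_B<1$}
Let $b=\min(A_B,\frac12)$, so that $0\le1-2b\le A_V$. We use the coordinates
\[
x_1+ix_2=r\sin\vartheta\,e^{i\varphi},\qquad (x_3,\dots,x_d)=r\cos\vartheta\,\xi,\quad \xi\in S^{d-3}.
\]
Then $dx=r^{d-1}\mu\,dr\,d\vartheta\,d\varphi\,d\xi$ with $\mu=\sin\vartheta\cos^{d-3}\vartheta$. For $n\ge7$ let $\ell=2^{-n}$, and define $t$ by $\vartheta=\frac\pi6+\ell(1+t)$. The cones $\mathcal C_n=\{1/n<t<1\}$ are disjoint. Put $\hat r=\min(r,2n^2)$. In $\mathcal C_n$ we set
\[
A=\frac Nr\,\hat r^{\,b}\,t^{b-1/2}s(t)\,e_\varphi,\qquad V=-\frac{N^2}r\big(1-(\hat rt)^{2b-1}\big)_+ ,
\]
and elsewhere $A=0$, $V=0$. The large number $N$ and the step function $s(t)\in\{\pm1\}$ will be chosen in this order. We have $x\cdot A=0$ and $\operatorname{div}A=0$, and
\begin{equation}\label{ptw}
r|B_\tau|=|\partial_r(rA)|\le b|A|,\qquad (\partial_r(rV))_-\le(1-2b)|A|^2 .
\end{equation}

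\emph{The test function.} In the part of $\mathcal C_n$ where $rt\ge1$ and $r\le2n^2$ we have $|A|^2-V=N^2/r$. So $H_Au=\Delta u-N^2u/r$ for every smooth $u$ that is supported there and independent of $\varphi$. For $r\ge5$ put
\[
k=\Big(1-\frac1r-\frac{\ell^2}{r^2}\Big)^{1/2}\in\Big[\frac12,1\Big],\quad
\Phi=\int_5^rk-\ell\vartheta,\quad
\Theta=\int_r^\infty\frac{d\rho}{\rho^2k(\rho)}\in\Big[\frac1r,\frac2r\Big].
\]
Take a real $g\in C_c^\infty(1/n,2/n)$ with $\int g^2=1$, and let
\[
a=(r^{d-1}\mu k)^{-1/2}\,g(t-\Theta(r))\,\exp\Big(-\frac1n\int_5^r\frac{d\rho}{k(\rho)}\Big).
\]
The vector field $\nabla\Phi=k\partial_r-r^{-2}\partial_t$ annihilates $t-\Theta$, and $(r^{d-1}\mu k)^{-1}\nabla\Phi$ is divergence free. Hence
\[
|\nabla\Phi|^2=1-\frac1r,\qquad 2\nabla\Phi\cdot\nabla a+a\Delta\Phi=-\frac2n\,a .
\]
On the support of $a$ we have $1/n<t<1$ and $rt\ge1$, and also $rt\le4$ if $r\le n$.

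Let $\chi\in C_c^\infty(5,2n^2)$ equal one on $[6,n^2]$, with $|\chi'|\le2$. Take $u=\chi(r)ae^{iN\Phi}$, $\lambda=N^2$ and $\eps=2N/n$. Then
\[
f=(H_A+\lambda+i\eps)u=e^{iN\Phi}\big(2iNk\chi'a+\Delta(\chi a)\big).
\]
The integral of $a^2$ over the sphere of radius $r$ lies between $c\ell e^{-4r/n}$ and $C\ell e^{-2r/n}$, where $c,C$ depend only on $d$. Since $\chi a$ does not depend on $N$, we can fix $N$ so large that $\|rf\|^2\le C\ell N^2$. On the other hand, the $e_\varphi$ component of the magnetic gradient gives
\[
\int|\NA(e^{-iNr}u)|^2\ge\int|A|^2|u|^2\ge\int_{6<r<n}\frac{N^2}{4r}\,a^2\ge c\ell N^2\log\frac n6 .
\]
So the constant in \eqref{rad} is at least $c\log(n/6)$, for any choice of $s$.

\emph{The choice of $s$.} Divide the range of $\vartheta$ in $\mathcal C_n$ into an even number of intervals of equal mass for the measure $t^{b-1/2}\cos^{d-3}\vartheta\,d\vartheta$, and let $s$ alternate on them. Then $s\,t^{b-1/2}\cos^{d-3}\vartheta$ has a primitive $F(\vartheta)$ that vanishes at both ends, and $\sup|F|$ is as small as we wish if the division is fine. For $\phi\in C_c^\infty(\R^d\setminus\{0\})$, integration by parts in $\vartheta$ and $\varphi$ gives
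\[
\int A\cdot\Im(\bar\phi\nabla\phi)\,dx=-2N\int_{\mathcal C_n}\hat r^{\,b}F\,\Im\big(\overline{\partial_\vartheta\phi}\,\partial_\varphi\phi\big)\,r^{d-3}dr\,d\vartheta\,d\varphi\,d\xi .
\]
For a fine division, the modulus of this is at most $\frac12\int_{\mathcal C_n}|\nabla\phi|^2$. Expanding $|\NA\phi|^2$, we deduce that
\[
\int_{\mathcal C_n}|A|^2|\phi|^2\le\int_{\mathcal C_n}|\NA\phi|^2 .
\]
These inequalities can be summed over the cones, and with \eqref{ptw} they give (H2) with $W=0$.

Before summing, we replace the $n$-th pair by $(\kappa A(\kappa\cdot),\kappa^2V(\kappa\cdot))$ with $\kappa\le N^{-2}$, so that $|V|\le1/r$. If $b>0$, a smaller $\kappa$ also ensures that $|A|\le r^{b-1}$, and the sum belongs to $L^2_{loc}(\R^d)$. If $b=0$, the sum is locally bounded in $\Gamma=\{x\ne0:\vartheta\ne\pi/6\}$. This proves (i).

\subsection{The condition $p>(d-1)/2$}
Let $p=(d-1)/2$ and $A=0$. Take a cap $\Sigma\subset S^{d-1}$ of small radius $\ell$, and let $\vartheta$ now be the distance to its centre. Put $g=\exp(-(1-\vartheta^2/\ell^2)^{-1})$ in $\Sigma$ and $g=0$ elsewhere. Differentiation shows that $\Delta_{S^{d-1}}g\ge-C\ell^{-2}g$. Hence, with $N=C'/\ell$ for a suitable $C'=C'(d)$,
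\[
Q:=N^2-c_d+g^{-1}\Delta_{S^{d-1}}g\ge0\quad\text{in }\Sigma,\qquad Qg\in L^2(\Sigma).
\]
Fix $0\le U\in C_c^\infty(\frac12,2)$ with $U=4+(r-1)^2-r^{-2}$ on $[\frac34,\frac54]$. For large $m$ let
\[
V=-\mathbf 1_\Sigma(\omega)\Big(N^2U(r)+\min(Q,m)\,\min(r^{-2},2r^{-1})\Big).
\]
Then $(\partial_r(rV))_-\le W:=N^2|(rU)'|\mathbf 1_\Sigma$. Since $N^{2p}|\Sigma|\le C$,
\begin{equation}\label{tube}
\int_{B(y,\rho)}W^p\le C\min(\rho,1)
\end{equation}
for all balls, uniformly in $\ell$ and $m$.

Let $\chi\in C_c^\infty(\frac34,\frac54)$ equal one near $1$, and take
\[
u=r^{-(d-1)/2}\chi(r)\,e^{-N(r-1)^2/2}g(\omega),\qquad \lambda=4N^2+N,\qquad \eps=1/N .
\]
If $\min(Q,m)$ were replaced by $Q$, the operator $-H_A-\lambda$ would act on the radial factor of $r^{(d-1)/2}u$ as $-\partial_r^2+N^2(r-1)^2-N$, which annihilates the Gaussian. Therefore $f=(H_A+\lambda+i\eps)u$ satisfies
\[
\|f\|\le(Ce^{-cN}+\eps)\|u\|+C\|(Q-m)_+u\| .
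\]
For $m$ large this gives $\|rf\|\le CN^{-1}\|u/r\|$.

We carry out this construction for disjoint caps with radii $\ell_n\to0$, and replace the $n$-th potential by $R_n^{-2}V(x/R_n)$. We choose $R_{n+1}\ge10R_n$, with each $R_n$ so large that $|V|\le1/r$. The $n$-th weight is then supported in $R_n/2<r<2R_n$, and it satisfies \eqref{tube} with $\min(\rho,R_n)$ on the right. A ball of radius $\rho$ meets at most one of these annuli with $R_n>10\rho$, and the annuli with $R_n\le10\rho$ contribute at most $C\rho$ in total. Since $d-2p=1$, the sum of the weights belongs to $\mathcal L^{2,p}$. For the sum of the potentials \eqref{KY} fails, and by \eqref{hardy} so does \eqref{rad}.\qed

\section{The limiting absorption principle}\label{sapp}

Let $\dot H^1_A$ be the completion of $C_c^\infty(\Gamma)$ for the norm $\|\NA u\|$. By \eqref{hardy} it is a space of functions.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, the spectrum of $H_A$ is purely absolutely continuous, and
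\[
\int_\R\big\||x|^{-1}e^{itH_A}u_0\big\|^2dt\le C\|u_0\|^2 .
\]
If $\lambda>0$ and $|x|f\in L^2$, the equation $H_Au+\lambda u=f$ has exactly one weak solution with $e^{\mp i\lambda^{1/2}|x|}u\in\dot H^1_A$. This solution satisfies \eqref{rad}, and it is the weak limit in $L^2(|x|^{-2}dx)$ of the solutions of \eqref{eq} as $\eps\to0$.
\end{cor}

\begin{proof}
The first two assertions follow from \eqref{KY} by Kato's theory of smooth operators \cite{K}. For the rest, take $\lambda=1$ and the upper sign. By \eqref{rad}, the solutions $u_\eps$ of \eqref{eq} are such that $e^{-ir}u_\eps$ is bounded in $\dot H^1_A$. Every weak limit gives a solution satisfying \eqref{rad}, so only uniqueness remains to be proved.

Let $u$ be the difference of two solutions, and let $v=e^{-ir}u$. Formula \eqref{cons}, with $\eps=0$, $f=0$ and compactly supported radial $\theta$, shows that
\[
\int_{|x|=\rho}\big(|u|^2+\Im(\bar v\,\partial_rv)\big)=0
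\]
for almost every $\rho$. Hence $\|u\|\le\|\partial_rv\|<\infty$, and $u\in\HA$. Since $H_A$ has no eigenvalues, $u=0$.
\end{proof}

\begin{thebibliography}{FHHH}

\bibitem[AHK]{AHK} S. Avramska-Lukarska, D. Hundertmark, H. Kova\v r\'\i k, \emph{Absence of positive eigenvalues of magnetic Schr\"odinger operators}, arXiv:2003.07294.

\bibitem[BVZ]{BVZ} J. A. Barcel\'o, L. Vega, M. Zubeldia, \emph{The forward problem for the electromagnetic Helmholtz equation with critical singularities}, Adv. Math. 240 (2013), 636--671; arXiv:1211.1030.

\bibitem[BM]{BM} J.-M. Bouclet, H. Mizutani, \emph{Uniform resolvent and Strichartz estimates for Schr\"odinger equations with critical singularities}, arXiv:1607.01187.

\bibitem[BPST]{BPST} N. Burq, F. Planchon, J. G. Stalker, A. S. Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with potentials of critical decay}, Indiana Univ. Math. J. 53 (2004); arXiv:math/0401019.

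\bibitem[CF]{CF} F. Chiarenza, M. Frasca, \emph{A remark on a paper by C. Fefferman}, Proc. Amer. Math. Soc. 108 (1990), 407--409.

\bibitem[D]{D} P. D'Ancona, \emph{On large potential perturbations of the Schr\"odinger, wave and Klein--Gordon equations}, arXiv:1706.04840.

\bibitem[EGS]{EGS} M. B. Erdo\u gan, M. Goldberg, W. Schlag, \emph{Strichartz and smoothing estimates for Schr\"odinger operators with almost critical magnetic potentials in three and higher dimensions}, arXiv:0705.0546.

\bibitem[FKV]{FKV} L. Fanelli, D. Krej\v ci\v r\'\i k, L. Vega, \emph{Absence of eigenvalues of two-dimensional magnetic Schr\"odinger operators}, arXiv:1710.06176.

\bibitem[FZZ]{FZZ} L. Fanelli, J. Zhang, J. Zheng, \emph{Uniform resolvent estimates for critical magnetic Schr\"odinger operators in 2D}, arXiv:2109.11327.

\bibitem[Fe]{Fe} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. 9 (1983), 129--206.

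\bibitem[FHHH]{FHHH} R. Froese, I. Herbst, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, \emph{On the absence of positive eigenvalues for one-body Schr\"odinger operators}, J. Analyse Math. 41 (1982), 272--284.

\bibitem[K]{K} T. Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. 162 (1966), 258--279.

\bibitem[LW]{LW} A. Laptev, T. Weidl, \emph{Hardy inequalities for magnetic Dirichlet forms}, Oper. Theory Adv. Appl. 108 (1999), 299--305.

\bibitem[M]{M} H. Mizutani, \emph{Uniform Sobolev estimates for Schr\"odinger operators with scaling-critical potentials and applications}, arXiv:1609.03253.

\bibitem[RT]{RT} I. Rodnianski, T. Tao, \emph{Effective limiting absorption principles, and applications}, Comm. Math. Phys. 333 (2015), 1--95.

\end{thebibliography}

\end{document}
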